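\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Twisting operators and fixed points on higher Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chen's theorem that, under a condition on unipotent parts, the twisting operator does not change the values of the higher Deligne--Lusztig characters of a reductive group over $\mathbb{F}_q[[\pi]]/\pi^r$. The proof rests on a single automorphism of a fixed point variety, and uses no Green functions, point counts or root subgroups. The same argument works for every connected affine algebraic group.
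\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a connected affine algebraic group defined over a finite field $\mathbb{F}_q$, with Frobenius endomorphism $F$. Each $g\in G^F$ is a product $h^{-1}\cdot F(h)$, and exchanging the two factors gives an element of $G^F$ which may lie in a different conjugacy class. The resulting operator $\mathrm{Sh}_G$ on class functions is the twisting operator, the simplest instance of the descent that originates in Shintani's work \cite{Shi76}. Which characters does it fix? For Deligne--Lusztig characters, invariance was proved by Asai \cite{Asa86} for classical groups with connected centre, and by Digne--Michel \cite{DM85} in good characteristic; see \cite[Section~8]{DM15} for disconnected groups. Chen \cite[Theorem~4.3]{Che20} extended it to reductive groups over $\mathbb{F}_q[[\pi]]/\pi^r$, at the elements $g=su$ whose unipotent part satisfies a centraliser condition.

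\vspace{2mm} The proof in \cite{Che20}, which is modelled on \cite[IV]{DM85}, first studies $Z_G(s)$ through the Iwahori decomposition. It then expands the character in two-variable Green functions by a formula from \cite{Che18}, and finally compares these functions by counting points over extensions of $\mathbb{F}_q$. In this paper we show that these three stages can be avoided. The twist is conjugation by an element $c$ with $c^{-1}F(c)=s$, and this conjugation is realised by an automorphism $x\mapsto cxd^{-1}$ of a fixed point variety. The translations by $c$ and by $d$ come from the earlier proofs; the simplification is to apply them together, directly on the fixed points (see Remark~\ref{remark:comparison}).

\vspace{2mm} In Section~\ref{sec:pre} we state the standard results that we use and compute the twist of a conjugacy class. In Section~\ref{sec:rings} we set up the groups over local rings.

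\vspace{2mm} In Section~\ref{sec:DL} we prove Chen's theorem in full; see Theorem~\ref{thm:main}. The whole argument consists of that proof and Lemma~\ref{lemm:twist}.

\vspace{2mm} In Section~\ref{sec:general}, which is not needed for the main theorem, we replace the torus by an arbitrary connected subgroup. This recovers the theorem of Digne--Michel on Lusztig induction; see Corollary~\ref{coro:induction}.

\section{Preliminaries}\label{sec:pre}

In this section $G$ is any connected affine algebraic group over $\overline{\mathbb{F}}_q$, defined over $\mathbb{F}_q$, with geometric Frobenius endomorphism $F$. We put $L(x):=x^{-1}F(x)$ and $p:=\mathrm{char}(\mathbb{F}_q)$, and fix a prime $\ell\neq p$. Class functions take values in $\overline{\mathbb{Q}}_\ell\cong\mathbb{C}$. For an automorphism $\alpha$ of finite order of a variety $X$ over $\overline{\mathbb{F}}_q$, write
$$\Lambda(\alpha,X):=\sum_i(-1)^i\,\mathrm{Tr}\bigl(\alpha\mid H^i_c(X,\overline{\mathbb{Q}}_\ell)\bigr).$$
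Conjugating $\alpha$ by an automorphism of $X$ does not change this number.

\vspace{2mm} We use three classical results.
\begin{itemize}
\item[(A)] (Lang \cite{Lan56}.) If $H\subseteq G$ is a closed connected $F$-stable subgroup, then $L(H)=H$.
\item[(B)] (Borel \cite[11.10 and 10.6]{Bor91}.) Every element of $G$ lies in a Borel subgroup. In a connected solvable group, the centraliser of a semisimple element is connected.
\item[(C)] (The fixed point formula \cite[Theorem~3.2]{DL76}.) If $\alpha$ and $\beta$ are commuting automorphisms of $X$, with $\alpha$ of finite order prime to $p$ and $\beta$ of $p$-power order, then $\Lambda(\alpha\beta,X)=\Lambda(\beta,X^\alpha)$.
\end{itemize}
Recall also that the semisimple and unipotent parts of $g\in G^F$ are its $p'$-part and its $p$-part. They are powers of $g$, so they lie in $G^F$.

\begin{defi}
Given $g\in G^F$, use (A) to choose $h\in G$ with $L(h)=g$. The element $F(h)h^{-1}=hgh^{-1}$ lies in $G^F$, and its $G^F$-conjugacy class, denoted by $n_F([g])$, depends only on the class $[g]$. The \emph{twisting operator} sends a class function $f$ on $G^F$ to $\mathrm{Sh}_G(f):=f\circ n_F$.
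\end{defi}

The next lemma is known (compare \cite[11.12]{Bor91} and \cite[IV.1]{DM85}); we include its proof.

\begin{lemm}\label{lemm:twist}
Let $g=su\in G^F$ be a Jordan decomposition, and put $H:=Z_G(s)^\circ$.
\begin{itemize}
\item[(i)] Both $s$ and $u$ lie in $H$.
\item[(ii)] If $u\in Z_H(u)^\circ$, then there is $c\in H$ with $F(c)=cs$ and $n_F([g])=[cgc^{-1}]$.
\end{itemize}
\end{lemm}
\begin{proof}
(i) By (B), $g$ lies in a Borel subgroup $B'$ of $G$, and then $Z_{B'}(s)$ is a connected subgroup of $Z_G(s)$ containing $s$ and $u$.

\vspace{2mm} (ii) By (A) there are $c\in H$ with $L(c)=s$ and $a\in Z_H(u)^\circ$ with $L(a)=u$. As $a$ commutes with $s$, we have $L(ca)=a^{-1}sF(a)=su=g$. As $a$ also commutes with $u$, we get $n_F([g])=[(ca)g(ca)^{-1}]=[cgc^{-1}]$.
\end{proof}

\section{Groups over local rings}\label{sec:rings}

We now describe the setting of \cite{Che20}, which builds on \cite{Lus04}. Fix $r\geq1$ and a connected reductive group scheme $\mathbb{G}$ over $\mathbb{F}_q[[\pi]]$. By Weil restriction,
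$$G:=\mathbb{G}(\overline{\mathbb{F}}_q[[\pi]]/\pi^r)$$
is a connected affine algebraic group defined over $\mathbb{F}_q$, with $G^F=\mathbb{G}(\mathbb{F}_q[[\pi]]/\pi^r)$. For a subgroup $K\subseteq G$ and $0\leq i\leq r$, let $K^i$ consist of the elements of $K$ that are trivial modulo $\pi^i$.

\vspace{2mm} Over $\overline{\mathbb{F}}_q[[\pi]]/\pi^r$, take a maximal torus of $\mathbb{G}$ and the unipotent radicals of two opposite Borel subgroups containing it. Let $T,U,U^-\subseteq G$ be their groups of points, and assume that $FT=T$. Fix an integer $0\leq b\leq r$ and put
$$V:=F\bigl(U^b(U^-)^{r-b}\bigr).$$
We need only that $T$ is closed, connected, commutative and $F$-stable, and that it normalises the closed subvariety $V$. The last property holds because $T=FT$ normalises $U^b$ and $(U^-)^{r-b}$.

\section{Deligne--Lusztig characters}\label{sec:DL}

Let $G\times T$ act on the variety $G$ by $(g,t)\colon x\mapsto gxt^{-1}$. The finite subgroup $G^F\times T^F$ preserves the higher Deligne--Lusztig variety $X:=L^{-1}(V)$.

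\begin{defi}
For a character $\theta\colon T^F\to\overline{\mathbb{Q}}_\ell^\times$, the \emph{higher Deligne--Lusztig character} $\mathfrak{R}^\theta_{T,U,b}$ is the character of $G^F$ on the part of $\sum_i(-1)^iH^i_c(X,\overline{\mathbb{Q}}_\ell)$ where right translation by $T^F$ acts through $\theta$. That is,
\begin{equation}\label{formula:def}
\mathfrak{R}^\theta_{T,U,b}(g)=\frac{1}{|T^F|}\sum_{t\in T^F}\theta(t)\,\Lambda\bigl((g,t),X\bigr).
\end{equation}
\end{defi}

\begin{thm}[{\cite[Theorem~4.3]{Che20}}]\label{thm:main}
For every $g\in G^F$, with Jordan decomposition $g=su$, we have $u\in Z_G(s)^\circ$. If in addition $u\in Z_{Z_G(s)^\circ}(u)^\circ$, then
$$\mathrm{Sh}_G(\mathfrak{R}^\theta_{T,U,b})(g)=\mathfrak{R}^\theta_{T,U,b}(g).$$
\end{thm}
\begin{proof}
The first assertion is Lemma~\ref{lemm:twist}(i). For the second, take $c$ as in Lemma~\ref{lemm:twist}(ii). Then $n_F([g])$ contains $cgc^{-1}$, whose Jordan decomposition is $su'$ with $u':=cuc^{-1}$. We show that $g$ and $su'$ give the same summand in \eqref{formula:def} for each $t\in T^F$.

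\vspace{2mm} Let $t=\sigma\tau$ be the Jordan decomposition, and put $Y:=\{x\in X\mid sx\sigma^{-1}=x\}$. By (C),
\begin{equation}\label{formula:fixed}
\Lambda\bigl((su,t),X\bigr)=\Lambda\bigl((u,\tau),Y\bigr)\quad\text{and}\quad\Lambda\bigl((su',t),X\bigr)=\Lambda\bigl((u',\tau),Y\bigr).
\end{equation}
Use (A) to choose $d\in T$ with $F(d)=d\sigma$. The element $(c,d)\in G\times T$ commutes with $(s,\sigma)$ and conjugates $(u,\tau)$ to $(u',\tau)$. So it suffices to check that $(c,d)$ maps $Y$ onto itself.

\vspace{2mm} Since $(c,d)$ commutes with $(s,\sigma)$, it permutes the points $x\in G$ with $sx\sigma^{-1}=x$. For such a point we also have $sF(x)\sigma^{-1}=F(x)$, and therefore
\begin{equation}\label{formula:key}
F(cxd^{-1})=c\cdot sF(x)\sigma^{-1}\cdot d^{-1}=cF(x)d^{-1}.
\end{equation}
Hence $L(cxd^{-1})=dL(x)d^{-1}$, which lies in $V$ if and only if $L(x)$ does. Thus $(c,d)$ restricts to an automorphism of $Y$, and the two numbers in \eqref{formula:fixed} are equal.
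\end{proof}

\begin{remark}\label{remark:comparison}
Translating by a Lang preimage of $s$ is an idea of the earlier proofs. In \cite{Che20}, following \cite[IV]{DM85}, a left and a right translation are applied separately to two finite point counts attached to $Z_G(s)^\circ$; compare also \cite[Section~8]{DM15}. The Green function formula is what brings the problem down to that centraliser. Formulas of this kind are themselves obtained from (C), by splitting $Y$ into pieces and identifying each with a Deligne--Lusztig variety of $Z_G(s)^\circ$; see \cite[Theorem~4.2]{DL76} and \cite[Theorem~6.5]{CO25}. Because \eqref{formula:key} holds on all of $Y$ at once, we need neither this description of $Y$ nor the point counts.
\end{remark}

\section{Induction from connected subgroups}\label{sec:general}

In this section $G$ is again an arbitrary group as in Section~\ref{sec:pre}. Let $M\subseteq G$ be a closed connected $F$-stable subgroup, and let $V\subseteq G$ be a locally closed subvariety normalised by $M$. Then $G^F\times M^F$ acts on $X:=L^{-1}(V)$ by $x\mapsto gxm^{-1}$. We say that $g=su\in G^F$ satisfies $(*)$ in $G$ if $u\in Z_{Z_G(s)^\circ}(u)^\circ$, and we write $g'$ for any element of $n_F([g])$. The same conventions apply to $M$.

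\begin{prop}\label{prop:general}
If $g\in G^F$ satisfies $(*)$ in $G$ and $m\in M^F$ satisfies $(*)$ in $M$, then
$$\Lambda\bigl((g',m'),X\bigr)=\Lambda\bigl((g,m),X\bigr).$$
\end{prop}
\begin{proof}
Let $g=su$ and $m=\sigma\tau$ be the Jordan decompositions. Lemma~\ref{lemm:twist}, applied to $G$ and to $M$, gives $(c,d)\in G\times M$ commuting with $(s,\sigma)$, with $F(c)=cs$ and $F(d)=d\sigma$, such that we may take $(g',m')=(cgc^{-1},dmd^{-1})$. The computation \eqref{formula:key} is unchanged, so $(c,d)$ restricts to an automorphism of $X^{(s,\sigma)}$. It conjugates the unipotent part of $(g,m)$ to that of $(g',m')$, and we conclude by (C).
\end{proof}

For a class function $f$ on $M^F$, put $R(f)(g):=|M^F|^{-1}\sum_{m\in M^F}f(m)\,\Lambda((g,m),X)$.

\begin{coro}\label{coro:induction}
Suppose that all elements of $M^F$ satisfy $(*)$ in $M$. Then $\mathrm{Sh}_G(R(f))$ and $R(\mathrm{Sh}_M(f))$ agree at every $g\in G^F$ satisfying $(*)$ in $G$.
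\end{coro}
\begin{proof}
The map $n_F$ permutes the conjugacy classes of $M^F$ and preserves their sizes \cite[I.7.2]{DM85}. Together with Proposition~\ref{prop:general} this gives
\[
\sum_m f(m)\,\Lambda\bigl((g',m),X\bigr)=\sum_m f(m')\,\Lambda\bigl((g',m'),X\bigr)=\sum_m f(m')\,\Lambda\bigl((g,m),X\bigr).\qedhere
\]
\end{proof}

For a reductive group in good characteristic, $(*)$ holds for every element, by \cite[III.3.15]{SS70} applied to $Z_G(s)^\circ$. Taking for $M$ an $F$-stable Levi subgroup of a parabolic subgroup, and for $V$ the unipotent radical of that parabolic, we recover the theorem of Digne--Michel \cite{DM85} that Lusztig induction commutes with the twisting operator in good characteristic.

\end{document}
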